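\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[The unstable set of a periodic orbit: a short proof]{A short proof of the structure theorem for the unstable set of a periodic orbit under delayed positive feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an equation with delayed monotone positive feedback, Krisztin and Vas proved that the unstable set of a large-amplitude periodic orbit is a three-dimensional $C^1$-graph. They also proved that the connections to three other periodic orbits are annuli, smooth up to the boundary, which separate the basins of the stable equilibria. We give a short proof of both theorems in full. A connectedness argument shows that the slowly oscillating entire solutions of the variational equation form a linear space. This yields all the smoothness assertions at once, without center-stable manifolds or transversality. The topology is read off from a return map of an interval.
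\end{abstract}

\maketitle

\section{Introduction}

This note concerns the scalar equation
\begin{equation}\label{eq}
\dot x(t)=-x(t)+f(x(t-1))
\end{equation}
under the following hypothesis.
\begin{itemize}
\item[(H1)] $f\in C^1(\R,\R)$ and $f'>0$. The numbers $\xi_{-2}<\xi_{-1}<\xi_0=0<\xi_1<\xi_2$ are consecutive fixed points of $f$, with $f'(\xi_j)<1$ for even $j$ and $f'(\xi_j)>1$ for odd $j$.
\end{itemize}
Let $C=C([-1,0],\R)$ carry the maximum norm. We write $x^\varphi$ for the solution starting from $\varphi\in C$, $x_t=x(t+\cdot)|_{[-1,0]}$ for segments, $\Phi(t,\varphi)=x^\varphi_t$ for the semiflow, and $\hat\xi\in C$ for the constant function with value $\xi$. The order $\le$ on $C$ is pointwise; $\varphi<\psi$ means $\varphi\le\psi$ and $\varphi\ne\psi$, while $\varphi\ll\psi$ means strict inequality everywhere. The restriction of $\Phi$ to $\{\hat\xi_{-2}\le\varphi\le\hat\xi_2\}$ has a global attractor $\A$.

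Krisztin, Walther and Wu \cite{KWW} described a spindle-shaped invariant set between two neighboring stable equilibria. Krisztin and Vas \cite{KV1} then found nonlinearities for which $\A$ contains more than two such spindles. We recall the parts of their two theorems that are needed here. A solution $x$ \emph{oscillates slowly} around $\xi$ if $x-\xi$ changes sign once or twice on every interval of length $1$.

\begin{thma}
For a suitable $f$ satisfying (H1), Eq.~\eqref{eq} has two distinct periodic orbits $\Or_p,\Or_q\subset\A$ whose solutions $p,q$ oscillate slowly around $0$ and have ranges containing $(\xi_{-1},\xi_1)$. The orbit $\Or_p$ is hyperbolic and has exactly two Floquet multipliers outside the unit circle, both simple.
\end{thma}

In this example there are also periodic solutions $x^1$ and $x^{-1}$ that oscillate slowly around $\xi_1$ and $\xi_{-1}$, take their values in $(0,\xi_2)$ and $(\xi_{-2},0)$, respectively, and have maximal range among such solutions. Their orbits are $\Or_1$ and $\Or_{-1}$. The unstable set $\W=\W^u(\Or_p)$ consists of the segments of the solutions on $\R$ whose $\alpha$-limit set is $\Or_p$. Put
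\begin{align*}
C^p_j&=\{\varphi\in\W:\omega(\varphi)=\{\hat\xi_j\}\}, &&j\in\{-2,0,2\},\\
C^p_j&=\{\varphi\in\W:\omega(\varphi)=\Or_j\}, &&j\in\{-1,1,q\}.
\end{align*}

\begin{thmb}
In Theorem A one can choose $f$ so that these six sets are nonempty and
\[
\W=\Or_p\cup C^p_{-2}\cup C^p_{-1}\cup C^p_0\cup C^p_1\cup C^p_2\cup C^p_q\subset\A .
\]
\end{thmb}

From now on $f$ is such a function; this is the setting of \cite{KV2}.

Let $C=G\oplus E$ with closed subspaces $G,E$ and $\dim G=n$. A set $\{\chi+w(\chi):\chi\in U\}$, where $U\subset G$ and $w:U\to E$, has a \emph{smooth global graph representation} if $U$ is open and $w$ is $C^1$. It has one \emph{with boundary} if $U$ is the closure of an open set on which $w$ is $C^1$, the boundary of $U$ is an $(n-1)$-dimensional $C^1$-submanifold of $G$, and $w$ has a $C^1$ extension near each boundary point. The set is then an $n$-dimensional $C^1$-submanifold of $C$, without or with boundary, respectively.

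We prove the following two theorems of Krisztin and Vas \cite{KV2}.

\begin{thm}\label{T1}
Each of $\W$, $C^p_{-2}$, $C^p_0$, $C^p_2$ has a smooth global graph representation and is a three-dimensional $C^1$-submanifold of $C$.
\end{thm}

For $k\in\{-1,1\}$ let $S_k=C^p_k\cup\Or_p\cup C^p_q$. A subset of $\W$ lies \emph{above} (\emph{below}) $S_k$ if each of its elements $\varphi$ satisfies $\varphi\gg\psi$ ($\varphi\ll\psi$) for some $\psi\in S_k$. The main result of \cite{KV2} reads as follows.

\begin{thm}\label{T2}
Let $k\in\{-1,1\}$, and let $X$ be one of $C^p_k$, $C^p_q$, $S_k$.

(i) $X$ has a smooth global graph representation, is a two-dimensional $C^1$-submanifold of $\W$, and is homeomorphic to $\{u\in\R^2:1<|u|<2\}$.

(ii) The closures are
\[
\overline{C^p_k}=\Or_p\cup C^p_k\cup\Or_k,\quad
\overline{C^p_q}=\Or_p\cup C^p_q\cup\Or_q,\quad
\overline{S_k}=\Or_k\cup S_k\cup\Or_q .
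\]
The set $\overline X$ has a smooth global graph representation with boundary, is a two-dimensional $C^1$-submanifold of $C$ with boundary, and is homeomorphic to $\{u\in\R^2:1\le|u|\le2\}$.

(iii) $C^p_2$ lies above $S_1$, $C^p_0$ lies below $S_1$ and above $S_{-1}$, and $C^p_{-2}$ lies below $S_{-1}$.
\end{thm}

In \cite{KV2} the connecting sets are shown to be smooth by intersecting $\W$ transversally with local stable or center-stable manifolds at $\Or_q$ and $\Or_{\pm1}$. This requires a study of the Floquet spectra of these orbits, two of which may be nonhyperbolic. Smoothness along the periodic orbits takes a separate argument. The closures and the topology are found with the Poincar\'e--Bendixson and Sch\"onflies theorems.

None of these steps occurs below. After the background in Section 2, we prove in Section 3 a single smoothness criterion, Theorem \ref{graph}, which treats all points of the closure of an invariant set alike. Its core is Proposition \ref{linear}, by which the limits of secants at a point lie in a linear space of the right dimension. Section 4 applies the criterion to $\W$. Section 5 applies it to $S_k$, and then obtains the closures and all the annuli from one explicit parametrization. Two textbook results enter that are not quoted in \cite{KV2}. The limit set dichotomy replaces the generic convergence theorem, whose proof rests on it. Whitney's extension theorem is needed only to continue a graph beyond its boundary. As a by-product, $\overline\W$ lies in the graph of a $C^1$-map defined on a whole three-dimensional space.

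No result of \cite{KV2} is assumed, but several ideas come from there and from \cite{KWW}: the projections $\pi_2,\pi_3$ and their Lipschitz inverses, the compactness of normalized differences, the time shift in Proposition \ref{type3}, ordered arcs crossing $S_k$, and the half-line used in Proposition \ref{annulus}. Limits of secants appear in \cite{KV2} at the periodic orbits, where Floquet theory identifies them. Proposition \ref{linear} is a nonperiodic counterpart of the Floquet spaces of Mallet-Paret and Sell \cite{MS1}, and an analogue of the Floquet bundles known for parabolic equations \cite{CLM} and tridiagonal systems \cite{FGW}; see also \cite{Te}. Whitney's theorem is used to place an invariant set in a submanifold by Bonatti and Crovisier \cite{BC}.

\section{Preliminaries}

\subsection*{The semiflow}
For the facts in this subsection see \cite{D,KWW}. The semiflow is $C^1$ on $(1,\infty)\times C$. The derivative $D_2\Phi(t,\varphi)$ is the solution operator of the variational equation, and it is injective because $f'>0$. On the compact set $\A$ the semiflow extends to a continuous flow, again denoted by $\Phi$; invariance always refers to this flow. Thus for $\varphi\in\A$ the solution $x^\varphi$ is defined on $\R$, and by \eqref{eq} it depends continuously on $\varphi$ in the $C^1$-norm on compact intervals. The equilibria $\hat\xi_{-2},\hat\xi_0,\hat\xi_2$ are asymptotically stable, so their basins are open.

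As $\Or_p$ is hyperbolic with two unstable multipliers, there are a closed hyperplane $Y\not\ni\dot p_0$ and a two-dimensional $C^1$-submanifold $N\subset\W$ of $p_0+Y$, a local unstable manifold of a Poincar\'e map, such that
\begin{equation}\label{loc}
\W=\Phi((1,\infty)\times N).
\end{equation}
We take $N$ so close to $p_0$ that $\dot\psi\notin Y$ for all $\psi\in N$.

\subsection*{Order and periodic solutions}
The next proposition is from \cite[Chapters 1 and 5]{Sm}. Part (ii) is the limit set dichotomy. It applies because of part (i) and the existence of a compact attractor.

\begin{prop}\label{order}
Let $\varphi,\psi\in\A$ and $\varphi<\psi$.

(i) $x^\varphi_t\le x^\psi_t$ for $t\ge0$, and $x^\varphi_t\ll x^\psi_t$ for $t\ge2$.

(ii) Either $\omega(\varphi)=\omega(\psi)$ and this set consists of equilibria, or $\varphi^*<\psi^*$ for all $\varphi^*\in\omega(\varphi)$ and $\psi^*\in\omega(\psi)$.
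\end{prop}

\begin{prop}[{\cite[Theorem 7.1]{MS2}}]\label{shape}
Over one minimal period starting at a minimum, a nonconstant periodic solution of \eqref{eq} first increases strictly and then decreases strictly.
\end{prop}

\subsection*{A discrete Lyapunov functional}
For $\varphi\in C\setminus\{0\}$ let $V(\varphi)\in\{0,2,4,\dots,\infty\}$ be the number of sign changes of $\varphi$, rounded up to an even number. In particular, $V(\varphi)=0$ exactly when $\varphi>0$ or $\varphi<0$. The following properties are in \cite{MS1} and \cite[Appendix VI]{KWW}; part (iv) is \cite[Lemma VI.3]{KWW}.

\begin{lem}\label{V}
$V$ is lower semicontinuous on $C\setminus\{0\}$. Let $a:\R\to[\alpha_0,\alpha_1]$ be continuous, where $\alpha_0>0$, and let $z:\R\to\R$ be a nonzero solution of $\dot z(t)=-z(t)+a(t)z(t-1)$. Then no segment of $z$ is zero, and:

(i) $V(z_t)$ is nonincreasing in $t$;

(ii) if $z(t)=z(t-1)=0$ and $V(z_t)<\infty$, then $V(z_t)<V(z_{t-2})$;

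(iii) if $V(z_{t-3})=V(z_t)<\infty$, then $V$ is constant on a neighborhood of $z_t$ in $C^1([-1,0],\R)$;

(iv) if $V(z_{t-5})\le2$, then $\|z_{t-1}\|\le K\|z_t\|$, where $K$ depends only on $\alpha_0,\alpha_1$.
\end{lem}

\subsection*{Whitney's extension theorem}
We use the $C^1$ case with values in a normed space \cite[3.1.14]{Fe}.

\begin{prop}\label{whitney}
Let $Q\subset\R^n$ be compact, and let $g:Q\to C$ and $L:Q\to\mathcal L(\R^n,C)$ be continuous. Suppose that
\[
\|g(v)-g(u)-L(u)(v-u)\|=o(|v-u|)\quad\text{as }|v-u|\to0,
\]
uniformly for $u,v\in Q$. Then $g$ extends to a $C^1$-map $\R^n\to C$.
\end{prop}

\section{Slowly oscillating solutions and smooth graphs}

We treat the dimensions $n=2$ and $n=3$ together. Put $J_2=\{2\}$, $J_3=\{0,2\}$ and
\[
\pi_2\varphi=(\varphi(0),\varphi(-1)),\qquad
\pi_3\varphi=\Bigl(\varphi(0),\varphi(-1),\int_{-1}^0\varphi(s)\,ds\Bigr).
\]

\subsection{The linear equations}
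For $\theta=(\varphi,\psi)\in\A^2$ consider
\begin{equation}\label{lin}
\begin{gathered}
\dot z(t)=-z(t)+a_\theta(t)z(t-1),\\
a_\theta(t)=\int_0^1f'\bigl(sx^\varphi(t-1)+(1-s)x^\psi(t-1)\bigr)\,ds .
\end{gathered}
\end{equation}
Solutions of \eqref{lin} are understood to be defined on $\R$; one of them is $x^\varphi-x^\psi$. The coefficient is continuous in $(\theta,t)$ and lies between two positive constants. The family \eqref{lin} is closed under time translation. Let $Z_n(\theta)$ consist of the zero solution and of all solutions with $V(z_t)\in J_n$ for every $t\in\R$. Clearly $Z_2(\theta)\subset Z_3(\theta)$.

\begin{lem}\label{squeeze}
Let $\theta^m\to\theta$, let $y^m$ solve \eqref{lin} with parameter $\theta^m$, and let $0\ne z\in Z_3(\theta)$. If $y^m_0\to z_0$, then $V(z_4)\le V(y^m_4)\le V(z_0)$ for all large $m$.
\end{lem}

\begin{proof}
By continuous dependence and \eqref{lin}, $y^m\to z$ in $C^1([0,4],\R)$. Lower semicontinuity gives the first inequality. The numbers $V(z_{-2})\ge V(z_1)\ge V(z_4)$ lie in $\{0,2\}$, so Lemma \ref{V}(iii) applies at $t=1$ or at $t=4$. For that $t$ and large $m$ we have $V(y^m_4)\le V(y^m_t)=V(z_t)\le V(z_0)$.
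\end{proof}

\begin{lem}\label{compact}
If $\theta^m\to\theta$, $z^m\in Z_n(\theta^m)$ and $\sup_m\|z^m_0\|<\infty$, then a subsequence of $(z^m)$ converges locally uniformly to an element of $Z_n(\theta)$.
\end{lem}

\begin{proof}
The $z^m$ are uniformly bounded on compact intervals, by integration of \eqref{lin} in forward time and by Lemma \ref{V}(iv) in backward time. By \eqref{lin}, so are their derivatives. Hence a subsequence converges locally uniformly to a solution $z$ with parameter $\theta$. Suppose $z\neq0$. Lower semicontinuity gives $z\in Z_3(\theta)$. If $n=2$, then Lemma \ref{squeeze}, applied to translates, gives $V(z_t)\ge V(z^m_{t+4})=2$ for each $t$ and large $m$ in the subsequence.
\end{proof}

\begin{lem}\label{uniform}
There are $c>0$ and $\varepsilon\in(0,1)$ such that for all $\theta\in\A^2$, $0\ne z\in Z_n(\theta)$ and $t\in\R$:

(i) if $\pi_2z_t=0$, then $V(z_t)=0$;

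(ii) $\|z_t\|\le c\,|\pi_nz_t|$;

(iii) if $y$ solves the same equation and $\|y_t-z_t\|\le\varepsilon\|z_t\|$, then $V(y_{t+4})\in J_n$.
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{V}(ii). For the rest we may take $t=0$ and $\|z_0\|=1$. Suppose that (ii) fails for $c=m$, or (iii) fails for $\varepsilon=1/m$, with data $\theta^m,z^m$ (and $y^m$), $m=2,3,\dots$. By the compactness of $\A^2$ and Lemma \ref{compact}, we may assume that $\theta^m\to\theta$ and $z^m\to z\in Z_n(\theta)$, where $\|z_0\|=1$.

In case (ii) we get $\pi_nz_0=0$, so $V(z_0)=0$ by (i). For $n=2$ this contradicts $z\in Z_2(\theta)$. For $n=3$ it contradicts $\int_{-1}^0z_0=0$.

In case (iii) we get $y^m_0\to z_0$. Lemma \ref{squeeze} then gives $V(y^m_4)\in J_n$ for large $m$, again a contradiction.
\end{proof}

\begin{prop}\label{linear}
$Z_n(\theta)$ is a linear space for every $\theta\in\A^2$.
\end{prop}

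\begin{proof}
The set $Z=Z_n(\theta)$ is closed under multiplication by scalars. So it suffices to show, for linearly independent $u,v\in Z$, that $\{s\in\R:u+sv\in Z\}$ is all of $\R$. This set contains $0$, and it is closed by Lemma \ref{compact}. To see that it is open, let $z=u+s_0v\in Z$. We show that $y=z+sv\in Z$ for all small $s\ne0$.

Fix $t_m\to\infty$ such that $\|v_{t_m}\|/\|z_{t_m}\|$ has a limit $\ell\in[0,\infty]$. For large $m$,
\begin{align*}
\|y_{t_m}-z_{t_m}\|&\le\varepsilon\|z_{t_m}\| &&\text{if $\ell<\infty$ and $|s|\ell<\varepsilon$,}\\
\|y_{t_m}-sv_{t_m}\|&\le\varepsilon\|sv_{t_m}\| &&\text{if $\ell=\infty$ and $s\neq0$.}
\end{align*}
Both $z$ and $sv$ belong to $Z\setminus\{0\}$. So in either case Lemma \ref{uniform}(iii) shows, for each small $s\ne0$, that $V(y_t)\in J_n$ along a sequence of times tending to $\infty$. The same argument works with $t_m\to-\infty$. Since $V(y_t)$ is monotone, it lies in $J_n$ for all $t$.
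\end{proof}

\subsection{A smoothness criterion}
Say that an invariant set $M\subset\A$ has \emph{type $n$} if $V(\varphi-\psi)\in J_n$ for all distinct $\varphi,\psi\in M$. Equivalently, $x^\varphi-x^\psi\in Z_n(\varphi,\psi)$ for all $\varphi,\psi\in M$. By Lemma \ref{compact}, the compact invariant set $\overline M$ then has type $n$ too. For distinct $\varphi,\psi\in\overline M$, Lemma \ref{uniform} gives
\begin{gather}
\|\varphi-\psi\|\le c\,|\pi_n\varphi-\pi_n\psi|,\label{lip}\\
\pi_2\varphi=\pi_2\psi\ \Longrightarrow\ \varphi<\psi\ \text{ or }\ \psi<\varphi.\label{fiber}
\end{gather}
In particular, $\pi_n$ maps $\overline M$ homeomorphically onto its image.

Fix a complement $G_n$ of $E_n=\ker\pi_n$ in $C$, and let $P_n$ be the projection onto $G_n$ along $E_n$. The isomorphism $\pi_n|_{G_n}:G_n\to\R^n$ carries $P_nX$ onto $\pi_nX$ for every $X\subset C$. So the domains of graphs over $G_n$ may be studied in $\R^n$.

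\begin{thm}\label{graph}
If $M$ has type $n$ and $\pi_nM$ is open in $\R^n$, then there is a $C^1$-map $w:G_n\to E_n$ with $\overline M=\{\chi+w(\chi):\chi\in P_n\overline M\}$.
\end{thm}

\begin{proof}
1. For $\varphi\in\overline M$ put $F_\varphi=\{z_0:z\in Z_n(\varphi,\varphi)\}$. This is a linear space by Proposition \ref{linear}, and $\pi_n$ is injective on it by Lemma \ref{uniform}(ii). If $\varphi^m\ne\psi^m$ are points of $\overline M$ and both sequences tend to $\varphi$, then by \eqref{lip} and Lemma \ref{compact} the secants
\begin{equation}\label{secant}
\eta^m=\frac{\psi^m-\varphi^m}{|\pi_n\psi^m-\pi_n\varphi^m|}
\end{equation}
have a subsequence converging to an element of $F_\varphi$.

2. Let $e\in\R^n$ be a unit vector, and take $\varphi^m\in M$ with $\varphi^m\to\varphi$. As $\pi_nM$ is open, there are $\psi^m\in M$ with $\pi_n\psi^m=\pi_n\varphi^m+h_me$ and $0<h_m\to0$. By \eqref{lip}, $\psi^m\to\varphi$, so step 1 gives $e\in\pi_nF_\varphi$. Hence $\pi_n|_{F_\varphi}$ has a linear inverse $L_\varphi:\R^n\to F_\varphi$, of norm at most $c$.

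3. Let $\varphi^m\to\varphi$ in $\overline M$. By Lemma \ref{compact}, every subsequence of $(L_{\varphi^m}e)$ has a limit point in $F_\varphi$. This point projects to $e$, so it equals $L_\varphi e$. Thus $L_\varphi$ is continuous in $\varphi$.

4. Let $Q=\pi_n\overline M$, $g=(\pi_n|_{\overline M})^{-1}$ and $L(u)=L_{g(u)}$. Suppose that the estimate in Proposition \ref{whitney} fails. By compactness there are then $\varphi^m\neq\psi^m$ in $\overline M$, with a common limit $\varphi$, whose secants \eqref{secant} satisfy
\[
\inf_m\|\eta^m-L_{\varphi^m}\pi_n\eta^m\|>0.
\]
By steps 1 and 3, some $\eta\in F_\varphi$ has $\eta\neq L_\varphi\pi_n\eta$, contrary to the definition of $L_\varphi$. So $g$ extends to a $C^1$-map on $\R^n$, and we may take $w(\chi)=(\mathrm{id}-P_n)g(\pi_n\chi)$.
\end{proof}

\section{The Proof of Theorem \ref{T1}}

We check the two hypotheses of Theorem \ref{graph} for $\W$. The equilibrium in the next statement is included for use in Section 5.

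\begin{prop}\label{type3}
$\W\cup\{\hat\xi_k\}$ has type $3$ for $k\in\{-1,1\}$.
\end{prop}

\begin{proof}
1. We begin with $\Or_p\cup\{\hat\xi_k\}$. The minimal period $T$ of $p$ is at least $1$, since otherwise $p$ would change sign three times in some unit interval. It is therefore enough to show that $p-\xi_k$ and $p(\cdot+\sigma)-p$, where $0<\sigma<T$, have at most two zeros modulo $T$. For $p-\xi_k$ this is Proposition \ref{shape}.

Let $d(\xi)$ be the time that $p$ spends above the level $\xi$ in one period. The function $d$ is strictly decreasing on $p(\R)$. Suppose that $p(t+\sigma)=p(t)$. Then either $t$ is on the increasing branch of $p$ and $d(p(t))=\sigma$, or $t$ is on the decreasing branch and $d(p(t))=T-\sigma$. Each alternative determines $t$ modulo $T$.

2. Let $\varphi\in\W$ and $\psi\in\W\cup\{\hat\xi_k\}$ be distinct. Choose $t_m\to-\infty$ with $x^\varphi_{t_m}\to\varphi^*\in\Or_p$ and $x^\psi_{t_m}\to\psi^*\in\Or_p\cup\{\hat\xi_k\}$. For all small $s>0$ we have $\Phi(s,\varphi^*)\ne\psi^*$. By step 1, Lemma \ref{squeeze} applies to
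\[
y^m=x^\varphi(t_m+s+\cdot)-x^\psi(t_m+\cdot),\qquad z=x^{\varphi^*}(s+\cdot)-x^{\psi^*},
\]
and gives $V(y^m_4)\le2$ for large $m$. Hence $V(x^\varphi_s-\psi)\le2$ by Lemma \ref{V}(i). Letting $s\to0$, we obtain $V(\varphi-\psi)\le2$ from lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The derivative of $\Phi|_{(1,\infty)\times N}$ at $(t,\psi)$ is
\[
\R\times T_\psi N\ni(s,\eta)\mapsto D_2\Phi(t,\psi)(s\dot\psi+\eta).
\]
It is injective because $\dot\psi\notin Y\supset T_\psi N$. Its values are limits of difference quotients in $\W$, so by \eqref{lip} the map $\pi_3$ is injective on its range. Thus $\pi_3\circ\Phi:(1,\infty)\times N\to\R^3$ is a local diffeomorphism, and $\pi_3\W$ is open by \eqref{loc}.

Theorem \ref{graph} now gives a smooth global graph representation over $G_3$ for $\W$ and for each of its nonempty relatively open subsets. The sets $C^p_{-2},C^p_0,C^p_2$ are among these, being the intersections of $\W$ with open basins.
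\end{proof}

\section{The Proof of Theorem \ref{T2}}

Fix $k\in\{-1,1\}$ and put $S^*=\Or_k\cup S_k\cup\Or_q$. Since $C^p_k$ and $C^p_q$ are nonempty, $S^*\subset\overline{S_k}$.

Each $r\in\{x^k,p,q\}$ attains the value $\xi_k$. If $r-\xi_k$ did not change sign, Proposition \ref{order}(i) would give $r(t)\ne\xi_k$ for all $t\ge2$, contrary to periodicity. All $\alpha$- and $\omega$-limit sets in $S^*$ are among these three orbits. Therefore
\begin{equation}\label{osc}
x^\varphi-\xi_k\ \text{ takes both signs on every half-line, for all }\varphi\in S^*.
\end{equation}
Define
\[
\W^\pm=\{\varphi\in\W:\ \pm(x^\varphi_t-\hat\xi_k)\gg0\text{ for some }t\ge0\}.
\]
These sets are open in $\W$. By monotonicity and \eqref{osc}, they are disjoint from each other and from $S_k$. For $j\in\{-2,\dots,2\}$ we have
\begin{equation}\label{sides}
C^p_j\subset\W^+\ \text{ if }j>k,\qquad C^p_j\subset\W^-\ \text{ if }j<k.
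\end{equation}
So $\W=\W^-\cup S_k\cup\W^+$ by Theorem B.

\subsection{$S_k$ satisfies the smoothness criterion}

\begin{prop}\label{unordered}
Let $\psi\in S_k$ and $\varphi\in\W$. If $\varphi>\psi$, then $\varphi\in\W^+$, and if $\varphi<\psi$, then $\varphi\in\W^-$. Consequently $S_k$ has type $2$.
\end{prop}

\begin{proof}
Let $\varphi<\psi$; the other case is symmetric. If $\varphi\in\W^+$, then $\psi\in\W^+$ by monotonicity, which is false. If $\varphi\in S_k$, then $\omega(\varphi)$ and $\omega(\psi)$ are among $\Or_k,\Or_p,\Or_q$. They contain no equilibria, and they contain points $\varphi^*$ and $\psi^*$, respectively, with $\varphi^*(0)>\xi_k>\psi^*(0)$. This contradicts Proposition \ref{order}(ii). So $\varphi\in\W^-$.

In particular, $V(\varphi-\psi)\neq0$ for distinct $\varphi,\psi\in S_k$. By Proposition \ref{type3}, the only remaining value is $2$.
\end{proof}

\begin{prop}\label{open}
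$\pi_2S_k$ is open in $\R^2$.
\end{prop}

\begin{proof}
The map $g=(\pi_3|_\W)^{-1}$ is continuous on the open set $\pi_3\W\subset\R^2\times\R$. Let $g(u,s)\in S_k$. Choose $\delta>0$ and a neighborhood $B$ of $u$ with $B\times[s-\delta,s+\delta]\subset\pi_3\W$. By \eqref{fiber} and a comparison of integrals,
\[
g(u,s-\delta)<g(u,s)<g(u,s+\delta).
\]
Hence $g(u,s\pm\delta)\in\W^\pm$ by Proposition \ref{unordered}. After shrinking $B$, we have $g(v,s\pm\delta)\in\W^\pm$ for all $v\in B$. The arc $g(\{v\}\times[s-\delta,s+\delta])$ is connected, so the disjoint open sets $\W^-$ and $\W^+$ do not cover it. Thus it meets $S_k$, and $v\in\pi_2S_k$.
\end{proof}

\subsection{The structure of $\overline{S_k}$}
Let $\T=\R/\mathbb Z$.

\begin{prop}\label{annulus}
There are numbers $s_k<s_p<s_q$ and a homeomorphism $H:\T\times[s_k,s_q]\to\overline{S_k}$ that maps the products of $\T$ with
\[
\{s_k\},\quad(s_k,s_p),\quad\{s_p\},\quad(s_p,s_q),\quad\{s_q\}
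\]
onto $\Or_k$, $C^p_k$, $\Or_p$, $C^p_q$, $\Or_q$, respectively.
\end{prop}

\begin{proof}
\emph{1. A global section.} Let $\varphi\in S^*$ and $x=x^\varphi$. At a zero $t$ of $x-\xi_k$ we have $\dot x(t)=f(x(t-1))-f(\xi_k)$. If this derivative vanished, then $\pi_2x_t=\pi_2\hat\xi_k$. By Proposition \ref{type3} and \eqref{fiber}, $x_t$ and $\hat\xi_k$ would be ordered, and they would stay ordered, contrary to \eqref{osc}. So all zeros of $x-\xi_k$ are simple, and the upward crossings are exactly the times at which $x_t$ lies in
\[
\Sigma=\{\psi\in S^*:\psi(0)=\xi_k<\psi(-1)\}.
\]
By \eqref{osc}, these times are unbounded in both directions. For $\psi\in\Sigma$ let $\tau(\psi)$ be the first positive one. Since the zeros are simple and solutions depend continuously on $\psi$ in $C^1$, the function $\tau$ is continuous, and so is the last negative time of upward crossing. Hence $R(\psi)=\Phi(\tau(\psi),\psi)$ defines a homeomorphism of $\Sigma$.

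\emph{2. The section is an interval.} By \eqref{lip} for $\overline{S_k}$, the map $\psi\mapsto\psi(-1)$ is a homeomorphism of $\Sigma$ onto a subset of $\R$. We identify $\Sigma$ with this subset. Then
\[
I=\Sigma\cap S_k=\{s>\xi_k:(\xi_k,s)\in\pi_2S_k\}
\]
is open in $\R$ by Proposition \ref{open}, and $R(I)=I$. By Proposition \ref{shape}, each $\Or_j$, $j\in\{k,p,q\}$, meets $\Sigma$ in a single point $s_j$, which is fixed by $R$. Thus $\Sigma=I\cup\{s_k,s_q\}$.

If $\Or_j$ is the $\alpha$- or $\omega$-limit set of the solution $x$ through $s\in\Sigma$, then $s_j$ lies in the closure of the $R$-orbit of $s$. Indeed, if $x_{t_m}$ tends to the point of $\Or_j\cap\Sigma$, then $x$ crosses $\xi_k$ upward at times $t_m+o(1)$.

The component of $I$ containing $s_p$ is open and invariant under $R$ and $R^{-1}$. By the last paragraph, it meets every $R$-orbit in $I$. So it equals $I$, and $I$ is an open interval. As $C^p_k$ and $C^p_q$ are nonempty, the same paragraph shows that the distinct points $s_k,s_q$ lie in $\overline I\setminus I$. They are therefore the endpoints of $I$. Reversing the coordinate if necessary, we have $\Sigma=[s_k,s_q]$ and $s_k<s_p<s_q$.

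The homeomorphism $R$ fixes these three points, so it is increasing and preserves $(s_k,s_p)$ and $(s_p,s_q)$. Both intervals lie in $C^p_k\cup C^p_q$. An $R$-orbit in the first cannot approach $s_q$, and one in the second cannot approach $s_k$. Hence $(s_k,s_p)\subset C^p_k$ and $(s_p,s_q)\subset C^p_q$.

\emph{3. The parametrization.} We straighten the suspension of $R$ in the usual way. For $\lambda\in[0,1]$ and $s\in\Sigma$ put
\[
h_\lambda(s)=(1-\lambda)s+\lambda R^{-1}(s),\qquad
H(\lambda,s)=\Phi\bigl(\lambda\,\tau(h_\lambda(s)),\,h_\lambda(s)\bigr),
\]
where the convex combination is taken in $\R$. Each $h_\lambda$ is an increasing homeomorphism of $\Sigma$ fixing $s_k,s_p,s_q$, and $H(0,s)=s=H(1,s)$. Every point of $S^*$ has a unique representation $\Phi(\lambda\tau(\sigma),\sigma)$ with $\lambda\in[0,1)$ and $\sigma\in\Sigma$. So $H$ induces a continuous bijection of the compact space $\T\times\Sigma$ onto $S^*$, which is then a homeomorphism. In particular $S^*$ is closed, and $S^*=\overline{S_k}$. The five images are as stated by step 2 and invariance.
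\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i) and (ii)]
Proposition \ref{annulus} gives the formulas for the closures and the homeomorphisms with the open and closed annuli. It also shows that $X$ is connected and open in $S_k$. So $\pi_2X$ is connected and open in $\R^2$.

By Propositions \ref{unordered} and \ref{open} and Theorem \ref{graph}, the sets $X$ and $\overline X$ are the graphs, over $P_2X$ and $P_2\overline X$, of a $C^1$-map defined on all of $G_2$. In particular, $g=(\pi_2|_X)^{-1}$ is $C^1$. In the chart $\pi_3$ of $\W$, the set $X$ is the graph of the $C^1$-function $u\mapsto\int_{-1}^0g(u)(s)\,ds$ on $\pi_2X$. Hence it is a two-dimensional $C^1$-submanifold of $\W$.

It remains to examine the boundary of $\pi_2\overline X=\overline{\pi_2X}$. The set $\pi_2\overline X\setminus\pi_2X$ consists of two disjoint simple closed $C^1$-curves $t\mapsto\pi_2r_t$, with $r\in\{x^k,p,q\}$. They are regular, because \eqref{lip} and Proposition \ref{shape} give $c\,|\pi_2\dot r_t|\ge\|\dot r_t\|>0$. By the Jordan curve theorem, the connected set $\pi_2X$ lies on one side of each curve, and each point of the curve is a limit of points from the other side. So the boundary of $\pi_2\overline X$ is exactly the union of the two curves, a one-dimensional $C^1$-submanifold of $\R^2$.
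\end{proof}

\subsection{$S_{-1}$ and $S_1$ as separatrices}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Let $\varphi\in\W\setminus S_k$. The $\alpha$-limit set of $x^\varphi$ is $\Or_p$, and $\pi_2S_k$ is an open set containing $\pi_2\Or_p$. Hence $\pi_2x^\varphi_{-t}=\pi_2\psi$ for some $t\ge2$ and $\psi\in S_k$. The points $x^\varphi_{-t}$ and $\psi$ are distinct because $S_k$ is invariant, so they are ordered by \eqref{fiber}. Proposition \ref{order}(i) gives $\varphi\gg x^\psi_t$ or $\varphi\ll x^\psi_t$, where $x^\psi_t\in S_k$. By Proposition \ref{unordered}, the first case occurs for $\varphi\in\W^+$ and the second for $\varphi\in\W^-$. Thus $\W^+$ lies above $S_k$ and $\W^-$ lies below it. The assertion now follows from \eqref{sides} with $k=1$ and $k=-1$.
\end{proof}

\end{document}
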